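\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cs}{\mathcal{C}}
\newcommand{\ws}{\mathcal{W}}
\newcommand{\qs}{\mathcal{Q}}
\newcommand{\ts}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\trk}{\mathrm{trk}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\dist}{\mathrm{dist}}

\title{COMPLEXITY OF PATH TRACKING FOR ROBOT ARMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
No number of redundant joints can free a robot arm of singularities. We determine what these singularities cost when the end-effector has to follow a prescribed path of orientations. The number of continuous rules needed to track all paths of length $L$ always grows at least linearly in $L$, even if every error smaller than a half-turn is tolerated. The rate is governed by the sum $\Lambda$ of the twist angles of the arm. If $\Lambda>\pi$ and some two consecutive axes are orthogonal, then the minimal number of rules for exact tracking is
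$L/(\Lambda-\pi+\dist(\Lambda,\pi\ZZ))+O(1)$.
For the other arms we determine the denominator to within $\pi$. Consequently the optimum over all arms with $n\ge4$ joints is $L/(\pi(\lfloor n/2\rfloor-1))+O(1)$, and it is attained when all consecutive axes are orthogonal.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we measure how much redundant joints can do against gimbal lock. Consider an arm with $n$ revolute joints that carries a camera or a welding torch. The joint angles form a point of the torus $T^n$, and the orientation of the tool is given by a map $F\colon T^n\to SO(3)$. Such a tool has to follow an entire path $\gamma$ in $SO(3)$, so the controller must find a motion $\theta$ of the joints with $F(\theta(t))=\gamma(t)$ at all times. The controller is robust if $\theta$ depends continuously on $\gamma$.

If $F$ had no singular points, one robust rule would serve for all paths. But $F$ always has singular points. The customary remedy is to add joints and use them to steer around the singularities. This looks promising, because the singular set remains two-dimensional however large $n$ becomes, and one might hope that a few steering rules would together handle every path. Our results show what can be achieved (see Corollary \ref{cor: design}):
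\begin{center}
\begin{minipage}{120mm}
\emph{An arm with $n\ge 4$ joints needs at least
$\frac{L-\pi}{\pi(\lfloor n/2\rfloor-1)}$
robust rules to follow all orientation paths of length $L$. If consecutive axes are orthogonal and the initial configuration is regular, then this bound is attained up to three rules.}
\end{minipage}
\end{center}

\subsection{Prior work}

Counting continuous rules as a measure of the difficulty of motion planning is an idea of Farber \cite{Farber}, based on the genus of Schwarz \cite{Schwarz}. Pave\v si\'c \cite{Pav1} extended it to kinematic maps and proposed it as a criterion for the design of arms. His complexity $\cx(F)$ counts the rules needed to reach a prescribed final position; see \cite{Pav2,Pav3,MW} for further developments. For regular maps his analysis rests on a continuous path-lifting function \cite[Section 3.2]{Pav1}. We count the partial lifting functions that must replace it when the map is singular.

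Hollerbach \cite{Hollerbach} and Gottlieb \cite{Gottlieb1,Gottlieb2} proved that redundancy does not remove singularities, and Gottlieb described the singular set. His argument uses the fact that the loop space of $SO(3)$ has homology in arbitrarily high dimensions, and it also excludes a single lifting function for all paths. Baker and Wampler \cite{BW} studied tracking algorithms directly and showed that a cyclic one, which lifts closed paths to closed paths, cannot serve all orientations. These results are surveyed in \cite[Section 3]{Pav2}. They are qualitative, and we know of no earlier estimate for the number of tracking rules or for its dependence on the arm.

We borrow several tools. The use of loop spaces is Gottlieb's idea, and the relation between the length of loops and the degree of homology classes is classical \cite{Milnor,Gromov}. The cup-product argument is that of Schwarz. Lemma \ref{lem: index} is a form of the index theorem of Kapovich and Millson for spherical polygons \cite{KM}. Rotation about the base and a Morse function were used to construct inverse kinematics for planar arms in \cite{BP}.

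\subsection{Our contribution}

We show that no finite set of robust rules can track all paths, for any continuous map from a torus to a closed manifold of positive dimension with finite fundamental group. For serial arms we find the rate of growth. The lower bound compares the prescribed path with the spherical polygon formed by the joint axes. The upper bound uses a single controller, started from several generic configurations, whose state depends on the path only through a few angles. The two bounds have the same leading coefficient whenever two consecutive axes are orthogonal, as is usual in industrial arms, and also whenever $\cos\Lambda\le0$.

\subsection{Outline}

Section 2 contains the definitions and the main theorem. In Section 3 we prove the lower bounds, analyse the singularities, and construct the rules. Section 4 treats specific arms and the design problem.

We write $T$ for the circle and $d$ for Riemannian distance. The sphere $S^2$ has radius one, and the distance between two elements of $SO(3)$ is the angle of the rotation that carries one to the other.

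\section{Tracking complexity of a map}

Let $F\colon\cs\to\ws$ be a continuous map into a Riemannian manifold, and fix an initial configuration $c\in\cs$. A \emph{task} is a $1$-Lipschitz path $\gamma\colon[0,L]\to\ws$ with $\gamma(0)=F(c)$. Up to parametrization, the tasks are the paths of length at most $L$ that start at $F(c)$. They form a space $\ts_L$ with the uniform topology.

A \emph{tracking rule} on a subset $\qs\subseteq\ts_L$ is a continuous map that assigns to each $\gamma\in\qs$ a path $\theta\colon[0,L]\to\cs$ with $\theta(0)=c$ and $F\circ\theta=\gamma$. The \emph{tracking complexity} $\trk(L)$ is the least number of rules whose domains cover $\ts_L$, or $\infty$ if there is no finite cover. For $\varepsilon>0$ we define $\trk_\varepsilon(L)$ in the same way, but require only that $d(F(\theta(t)),\gamma(t))<\varepsilon$ for all $t$. We put $\trk_0=\trk$. Clearly $\trk_\varepsilon\le\trk$.

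The domains may be arbitrary subsets. A rule may inspect the whole task in advance and move the joints at any speed. Our lower bounds hold in this generality, while the rules that we construct have open domains.

The orientation map of a serial arm with $n$ revolute joints can be written, in a suitable tool frame, as
$$F(\theta_1,\ldots,\theta_n)=R_1(\theta_1)\cdots R_n(\theta_n),$$
where $R_i(\theta)$ is the rotation by $\theta$ about a fixed unit vector $v_i$. The \emph{twist} $\alpha_i\in[0,\pi/2]$ is the angle between the lines spanned by $v_i$ and $v_{i+1}$. Choosing signs successively, we arrange that $d(v_i,v_{i+1})=\alpha_i$. Put
$$\Lambda=\alpha_1+\ldots+\alpha_{n-1},\qquad \alpha=\max_i\alpha_i,\qquad \Lambda'=\Lambda+\pi-2\alpha\ge\Lambda .$$
In the configuration $\theta$, the $i$-th axis has direction
$$a_i=R_1(\theta_1)\cdots R_{i-1}(\theta_{i-1})v_i .$$
Since $d(a_i,a_{i+1})=\alpha_i$, these points are the vertices of a broken geodesic of length $\Lambda$ in $S^2$, which we call the \emph{polygon of axes}. It runs from $N:=v_1$ to
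$$G(\theta_1,\ldots,\theta_{n-1}):=a_n=F(\theta)v_n .$$
We call $G$ the \emph{pointing map}, and $N$ and $S:=-N$ the \emph{poles}. If $\Lambda<\pi$, then $G$ misses $S$ and the arm cannot reach all orientations. We therefore assume $\Lambda\ge\pi$.

For $x\ge\pi$ define
$$\lambda(x)=x-\pi+\dist(x,\pi\ZZ),\qquad \mu(x)=x-\dist(x,2\pi\ZZ).$$
If $x=q\pi+\eta$ with $q$ an integer and $0\le\eta\le\pi$, then
\begin{equation}\label{eq: lambda}
\lambda(x)=(q-1)\pi+\min\{2\eta,\pi\},\qquad
\mu(x)=\begin{cases}q\pi,& q\text{ even},\\ (q-1)\pi+2\eta,& q\text{ odd}.\end{cases}
\end{equation}
Both functions are nondecreasing, and $x-\pi\le\lambda(x)\le\mu(x)\le x$. They agree when $\cos x\le0$.

\begin{theorem}\label{thm: main}
Let $F$ be the orientation map of an arm with $\Lambda>\pi$, and let $c$ be a regular point of $F$. Then for every $L>0$
$$\frac{L-\pi}{\min\{\mu(\Lambda),\lambda(\Lambda')\}}\ \le\ \trk(L)\ \le\ \frac{L+\pi}{\lambda(\Lambda)}+1 .$$
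Both denominators lie between $\Lambda-\pi$ and $\Lambda$. They coincide if two consecutive axes are orthogonal or if $\cos\Lambda\le0$, and then
$$\trk(L)=\frac{L}{\Lambda-\pi+\dist(\Lambda,\pi\ZZ)}+O(1).$$
\end{theorem}

The two inequalities are proved in Theorems \ref{thm: lower} and \ref{thm: upper}. The other assertions follow from the properties of $\lambda$ and $\mu$, because $\Lambda'=\Lambda$ when $\alpha=\pi/2$.

\section{Estimates of $\trk(L)$}

\subsection{Cohomological lower bound}

We use Alexander--Spanier cohomology with coefficients in a field. It is homotopy invariant and agrees with singular cohomology on spaces of CW homotopy type. A class that vanishes on any subset of a metric space vanishes on an open neighbourhood of that subset \cite{Spanier}. The usual argument with relative cup products therefore gives the following.

\begin{lemma}\label{lem: cup}
If a manifold is covered by subsets $\qs_1,\ldots,\qs_K$ and the class $\zeta_i$ vanishes on $\qs_i$ for each $i$, then $\zeta_1\cdots\zeta_K=0$.
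\end{lemma}

Our first estimate does not depend on the form of the kinematic map. It applies, for instance, to joints coupled by arbitrary transmissions.

\begin{theorem}\label{thm: general}
Let $\ws$ be a closed connected Riemannian manifold of positive dimension with finite fundamental group, and let $\varepsilon$ be its injectivity radius. There is a constant $C$, depending only on $\ws$, such that
$$\trk_\varepsilon(L)\ge \frac{L}{Cn}$$
for every continuous map $F\colon T^n\to\ws$ and every initial configuration.
\end{theorem}
\begin{proof}
The universal cover of $\ws$ has nontrivial, finite-dimensional rational cohomology. Hence its minimal model has a generator of odd degree, that is, $\pi_{2j+1}(\ws)\otimes\QQ\ne0$ for some $j\ge1$. The rational Hurewicz homomorphism of a loop space is injective \cite[\S16]{FHT}. So there are a smooth family of loops $f\colon S^{2j}\to\Omega\ws$ and a class $\xi\in H^{2j}(\Omega\ws;\QQ)$ with $f^*\xi\ne0$. After conjugating by a shortest path, we may assume that the loops are based at $F(c)$ and are $1$-Lipschitz on $[0,C]$, where $C$ depends only on $\ws$.

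Let $k=\lfloor L/C\rfloor$. Running through $k$ of these loops and then resting gives a family of tasks parametrized by $(S^{2j})^k$. The pullback of $\xi$ to this family is the sum of the $k$ copies of $f^*\xi$, so its $k$-th power is nonzero.

Consider a rule, and lift its motions $\theta$ to $\RR^n$ with a fixed initial point. For $t\in[0,L]$ form the following loop: the image under $F$ of the segment from $\theta(0)$ to $\theta(t)$, then the shortest geodesic to $\gamma(t)$, then $\gamma|_{[t,L]}$. On the domain of the rule, this deforms our family to one that factors through the open set
$$\{\theta\in\RR^n\mid d(F(\theta),F(c))<\varepsilon\}.$$
This set has no cohomology above degree $n$, so $\xi^n$ vanishes on the domain. If $K$ rules cover all tasks, Lemma \ref{lem: cup} gives $Kn\ge k+1>L/C$.
\end{proof}

\subsection{Lower bound for serial arms}

For an arm we can replace the segment in the preceding proof by the polygon of axes, whose length we know. Coefficients are now in $\ZZ_2$. The Pontryagin ring of $\Omega S^2$ is a polynomial ring on one generator of degree one \cite[Sections 3.C and 4.J]{Hatcher}. Thus the space of paths between any two points of $S^2$ has a unique nonzero cohomology class $\xi_q$ in each degree $q$. A \emph{meridian} is a half great circle that joins the poles, traversed in either direction.

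\begin{lemma}\label{lem: loops}
Let $q\ge1$ and let $A$ be a pole.
\begin{enumerate}
\item On the torus $T^k$ of paths that start at $A$ and consist of $k$ successive meridians, $\xi_q$ is the $q$-th elementary symmetric polynomial in the standard generators of $H^1(T^k)$.
\item Consider a continuous family of broken geodesics from $A$ to $(-1)^{q+1}A$ with a fixed number of segments. If the length of the $i$-th segment is at most $\ell_i$ throughout the family and $\sum\ell_i<(q+1)\pi$, then $\xi_q$ vanishes on the family.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The circle of all meridians sweeps out $S^2$ once, so it represents the generator of the Pontryagin ring. Every $q$-dimensional coordinate subtorus of $T^k$ represents the $q$-th power of this generator, on which $\xi_q$ takes the value $1$.

(2) Choose $\nu\in(0,\pi)$ with $\sum\ell_i+2\nu<(q+1)\pi$, and append to all paths a fixed arc of length $\nu$, ending at a point $w$. Parametrize the paths on $[0,1]$, giving each segment a time proportional to its length bound. They then have energy at most $E=(\sum\ell_i+\nu)^2$. Since $A$ and $w$ are not conjugate, the space of paths from $A$ to $w$ with energy at most $E$ is homotopy equivalent to a complex with one $j$-cell for each of its geodesics of index $j$ \cite[Theorem 16.3]{Milnor}.

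The geodesics from $A$ to $w$ have lengths $i\pi\pm\nu$ with $i\equiv q+1 \pmod 2$. Those of energy at most $E$ have $i\le q-1$. They are shorter than $q\pi$, so their index is less than $q$. Hence the complex has no cohomology in degree $q$.
\end{proof}

\begin{theorem}\label{thm: lower}
Let $\Lambda\ge\pi$ and $0\le\varepsilon\le\pi$, and let $c$ be any configuration. If $K=\trk_\varepsilon(L)$ is finite, then
$$L\le\pi+K\min\{\mu(\Lambda+\varepsilon),\ \lambda(\Lambda'+\varepsilon)\}.$$
\end{theorem}
\begin{proof}
We describe tasks by the path of the pointing direction $\gamma(t)v_n$ in $S^2$. A family of unit-speed broken geodesics that start at $F(c)v_n$ lifts to a family of tasks: along each arc, rotate at unit speed about the normal to its plane. The pointing error of a motion is at most its orientation error.

\emph{Anchors.} At any moment of a motion given by a rule, follow the polygon of axes and then the shortest geodesic to the prescribed direction. This broken geodesic starts at $N$, varies continuously with the task and the time, and has segments whose length bounds add up to $\Lambda+\varepsilon$. We express this by saying that $N$ is an \emph{anchor} for the length $\Lambda+\varepsilon$, and for any greater length. If $\alpha_j=\alpha$, then the polygon
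$$-a_1,\ldots,-a_j,\ a_{j+1},\ldots,a_n$$
starts at $S$ and has length $\Lambda'$. So both poles are anchors for the length $\Lambda'+\varepsilon$.

Let $\ell$ be one of these two lengths. Write $\ell=q\pi+\eta$ with $q\ge1$ and $0\le\eta<\pi$, and fix $\rho\in(\eta,\pi)$.

\emph{Test paths.} A \emph{block} starts at a pole and depends on $q$ longitudes. It runs along $q-1$ successive meridians to a pole $P$, and then continues along the $q$-th meridian in one of two ways:
\begin{enumerate}
\item[(I)] all the way to $-P$, so that the block has length $q\pi$;
\item[(II)] for a distance $\rho$ and back to $P$, so that the block has length $(q-1)\pi+2\rho$.
\end{enumerate}
The \emph{test moment} of the block is the moment when it has covered the distance $\rho$ along its $q$-th meridian.

Consider the paths that follow a fixed arc of length at most $\pi$ to a pole and then run through $K$ blocks of the same type. They are parametrized by $T^{Kq}$. Assume that the pole opposite to the start of each block is an anchor for $\ell$. We claim that the length of these paths exceeds $L$.

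Suppose not. Then the domains of the $K$ rules pull back to a cover $\qs_1,\ldots,\qs_K$ of $T^{Kq}$. Cut each path at the test moment $t_i$ of its $i$-th block, and continue along the current meridian to $-P$. Let $\zeta_i\in H^q(T^{Kq})$ be the pullback of $\xi_q$ under the resulting family. The out-and-back portions of earlier blocks can be contracted. By Lemma \ref{lem: loops}(1), $\zeta_i$ is therefore the product of the $q$ generators of the $i$-th block, plus monomials each of which contains a generator of an earlier block. All generators have square zero, so by induction $\zeta_1\cdots\zeta_K$ is the product of all $Kq$ generators. In particular, it is nonzero.

Now let $A$ be the anchor opposite to the start of the $i$-th block, so that $-P=(-1)^{q+1}A$. Over $\qs_i$, and for $0\le t\le t_i$, take the broken geodesic from $A$ provided by the $i$-th rule at time $t$. Follow it by the test path on $[t,t_i]$ and by the continuation to $-P$. This is a homotopy with fixed endpoints. At $t=0$ it is the family that defines $\zeta_i$, preceded by a fixed path. At $t=t_i$ it is a family of broken geodesics whose length bounds add up to at most
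$$\ell+\pi-\rho<(q+1)\pi .$$
By Lemma \ref{lem: loops}(2), $\zeta_i$ vanishes on $\qs_i$. This contradicts Lemma \ref{lem: cup} and proves the claim.

\emph{Choice of blocks.} For $\ell=\Lambda+\varepsilon$, start at $S$ and use type (I) if $q$ is even and type (II) if $q$ is odd. Then every block starts at $S$, opposite to the anchor $N$. Letting $\rho$ decrease to $\eta$ and using \eqref{eq: lambda}, we get $L\le\pi+K\mu(\ell)$. For $\ell=\Lambda'+\varepsilon$ both types are allowed, and we get $L\le\pi+K\lambda(\ell)$.
\end{proof}

\subsection{Singularities of the pointing map}

We turn to the upper bound. If $\alpha_i=0$, then $F$ depends on $\theta_i$ and $\theta_{i+1}$ only through their sum, and we may lock one of the two joints. This changes neither $\Lambda$ nor the regularity of $c$, so from now on all twists are positive.

Let $X=T^{n-2}$ be the torus with coordinates $\theta_2,\ldots,\theta_{n-1}$, and write
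$$G(\theta_1,x)=R_1(\theta_1)g(x),\qquad h_P(x)=d(P,g(x))\quad\text{for } P\in\{N,S\}.$$
Then $h_N+h_S=\pi$, and both functions are smooth where their values lie in $(0,\pi)$. The next lemma follows from \cite{KM}; we prove it in the form that we need. It holds for every arm with $n\ge3$, whatever the value of $\Lambda$.

\begin{lemma}\label{lem: index}
The function $h_P$ has finitely many critical points with values in $(0,\pi)$, and they are nondegenerate. If such a point has value $\rho$ and its Hessian has $\kappa$ positive eigenvalues, then
$$\kappa\pi+\rho\ge\Lambda .$$
\end{lemma}
\begin{proof}
The derivative of $\langle a_1,a_n\rangle$ with respect to $\theta_i$ is $\langle a_1,a_i\times a_n\rangle$. So at a critical point all $a_i$ lie in one plane, which happens at only finitely many points of $X$. Orient the plane so that $a_n$ is obtained from $P$ by a positive turn through $\rho$.

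Let $\beta_i\in\{\alpha_i,\pi-\alpha_i\}$ be the positive turn that carries the line of $a_i$ to the line of $a_{i+1}$. Put $\varphi_i=\beta_1+\ldots+\beta_{i-1}$ and $B=\varphi_n$. Then $B\ge\Lambda$, and $B=k\pi+\rho$ for an integer $k\ge0$. We show that the Hessian is nondegenerate and that $\kappa=k$.

Let $b_i=\pm a_i$ be the unit vector at angle $\varphi_i$ from $b_1=(-1)^kP$. Then $b_n=a_n$ and $\langle b_1,g\rangle=\cos(k\pi+h_P)$. Up to the signs of the increments $t_i$ of the joint angles, the nearby values of $g$ are $\exp(t_2b_2)\cdots\exp(t_{n-1}b_{n-1})b_n$, where vectors act by the cross product. For $i\le j$, the second derivative of $\langle b_1,g\rangle$ with respect to $t_i$ and $t_j$ is
$$\langle b_1,b_i\times(b_j\times b_n)\rangle=\sin\varphi_i\,\sin(B-\varphi_j).$$
Hence the Hessian of $h_P$ is the matrix $(-J_i(\varphi_j))_{2\le i,j\le n-1}$, where
$$J_i(s)=\frac{\sin(\min\{s,\varphi_i\})\,\sin(B-\max\{s,\varphi_i\})}{\sin B}.$$

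Consider the form $I(f,f)=\int_0^B(f'^2-f^2)\,ds$ on $H^1_0[0,B]$. Expansion in a sine series shows that it is nondegenerate with negative index $k$. Integration by parts gives $I(J_i,f)=f(\varphi_i)$. So the $J_i$ are linearly independent, their Gram matrix is $(J_i(\varphi_j))$, and their $I$-orthogonal complement consists of the functions that vanish at all $\varphi_i$. On this complement $I$ is positive definite by Wirtinger's inequality, because every $\beta_i$ is less than $\pi$. Thus $H^1_0[0,B]$ is the direct sum of this complement and the span of the $J_i$, and the Gram matrix is nondegenerate with exactly $k$ negative eigenvalues.
\end{proof}

Fix a Riemannian metric on $X$. The number $\kappa$ is the codimension of the submanifold of points whose ascending gradient lines converge to the critical point.

Assume now that $\Lambda>\pi$, so that $n\ge4$. Let $p\ge1$ be the integer with $p\pi<\Lambda\le(p+1)\pi$, and put $\rho_0=\min\{\Lambda-p\pi,\pi/2\}$. Then
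\begin{equation}\label{eq: rho}
\lambda(\Lambda)=(p-1)\pi+2\rho_0,
\end{equation}
and Lemma \ref{lem: index} gives
\begin{equation}\label{eq: codim}
\kappa\ge p\ \text{ always},\qquad \kappa\ge p+1\ \text{ if }\rho<\rho_0 .
\end{equation}
The poles themselves may be singular values. They are handled by the next lemma.

\begin{lemma}\label{lem: polar}
For each pole $P$ there are an open cap $D$ centred at $P$, a manifold $Z_P$, and a smooth open embedding $\Phi_P\colon Z_P\times D\to X$ with $g(\Phi_P(z,w))=w$. Its image contains all regular points of $g$ in $g^{-1}(P)$. The complement of its image in $g^{-1}(D)$ is a finite union of submanifolds of codimension at least $p$.
\end{lemma}
\begin{proof}
The map $g$ is the pointing map of the arm formed by the joints $2,\ldots,n$, whose poles are $\pm v_2$ and whose total twist is $\Lambda-\alpha_1$. Write $g(\theta_2,x')=R_2(\theta_2)g'(x')$ and $h'=d(v_2,g')$. For a small cap $D$, which avoids $\pm v_2$, we have
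$$g^{-1}(D)\cong\{(x',w)\in T^{n-3}\times D\mid h'(x')=d(v_2,w)\},$$
and the projection of this manifold to $T^{n-3}$ is a submersion.

Let $r=d(v_2,P)\in\{\alpha_1,\pi-\alpha_1\}$, and let $U$ be a small interval around $r$ that contains no other critical value of $h'$. Remove from $h'^{-1}(U)$ the ascending and descending discs of the critical points at level $r$. The gradient flow identifies the remainder with $Z_P\times U$, where $Z_P$ is the set of regular points at level $r$. For small $D$ this gives $\Phi_P$. By Lemma \ref{lem: index}, applied to both poles of the shorter arm, the codimension $\kappa$ of each removed disc satisfies
$$\kappa\pi\ge(\Lambda-\alpha_1)-(\pi-\alpha_1)>(p-1)\pi .$$
Hence $\kappa\ge p$.
\end{proof}

\subsection{Construction of tracking rules}

\begin{theorem}\label{thm: upper}
Let $\Lambda>\pi$, let $c$ be a regular point of $F$, and let $K$ be an integer with $K\lambda(\Lambda)>L+\pi$. Then $\ts_L$ is covered by $K$ open sets that admit exact tracking rules.
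\end{theorem}
\begin{proof}
If $G(\theta_1,x)=Rv_n$ for some $R\in SO(3)$, then there is a unique $\theta_n$ with $F(\theta_1,x,\theta_n)=R$, and it depends continuously on the data. Moreover, $G$ is regular wherever $F$ is. It is therefore enough to track, with the map $G$, all $1$-Lipschitz paths $\gamma\colon[0,L]\to S^2$ that start at $w_0=F(c)v_n$. We omit the last coordinate of $c$ from now on.

Choose $\delta>0$ with $2\delta<\rho_0$ and
\begin{equation}\label{eq: delta}
K\lambda(\Lambda)-\pi-2\delta(Kp-1)>L .
\end{equation}
We take $\delta$ so small that the closed caps of radius $2\delta$ lie in the caps of Lemma \ref{lem: polar}, that they do not contain $w_0$ unless $w_0$ is a pole, and that neither $h_P$ has a critical value in $(0,2\delta]$. By Sard's theorem we may also assume that the level $h_P=2\delta$ is transverse to the exceptional submanifolds of Lemma \ref{lem: polar}.

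\emph{Step 1: rays.} Let
$$Y_P=\{\Phi_P(z,w)\mid z\in Z_P,\ d(P,w)=2\delta\}.$$
This is an open subset of the level $h_P=2\delta$. Its complement in that level is a finite union of submanifolds of codimension at least $p$. The circle acts smoothly on $Y_P$ by $\psi\cdot\Phi_P(z,w)=\Phi_P(z,R_1(\psi)w)$.

To $y=\Phi_P(z,w)\in Y_P$ we assign a curve $\sigma_y$ in $X$, parametrized by the value of $h_P$, which we call a \emph{ray}. For $0<h_P\le2\delta$ it is $\Phi_P(z,w')$, where $w'$ moves along the meridian of $w$. It continues as the ascending gradient line of $h_P$. There are three possibilities.
\begin{enumerate}
\item[(a)] The line converges to a critical point of value $\rho<\pi-2\delta$. We say that the ray is \emph{blocked at distance} $\rho$.
\item[(b)] The line reaches the level $\pi-2\delta$ outside $Y_{-P}$. We end the ray there and say that it is blocked at distance $\pi-2\delta$.
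\item[(c)] The line reaches a point $\tau(y)\in Y_{-P}$. We continue towards $-P$ along the initial part of $\sigma_{\tau(y)}$, and call the ray \emph{complete}.
\end{enumerate}
A complete ray is the same curve whether we start from $y$ or from $\tau(y)$, and $\tau$ is a diffeomorphism between open subsets of $Y_P$ and $Y_{-P}$. By \eqref{eq: codim} and Lemma \ref{lem: polar}, the points of $Y_P$ with blocked rays form finitely many \emph{blocking submanifolds}, each with a fixed blocking distance. Their codimension is at least $p$, and it is at least $p+1$ when the blocking distance is less than $\rho_0$.

\emph{Step 2: a controller.} Let $u$ be the longitude on $S^2$, oriented so that $R_1(\psi)$ increases it by $\psi$. Choose a smooth $1$-form $\omega$ on $S^2$ that equals $du$ outside the two caps of radius $\delta$. We lift $\gamma$ to a motion $(\theta_1(t),x(t))$ by two prescriptions.
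\begin{enumerate}
\item[(A)] While $\gamma$ is farther than $\delta$ from both poles, $x(t)$ slides along a single ray so that $h_N(x(t))=d(N,\gamma(t))$. The angle $\theta_1(t)$ is determined by $G(\theta_1(t),x(t))=\gamma(t)$.
\item[(B)] While $\gamma$ is closer than $2\delta$ to $P$, we put $\dot\theta_1=\omega(\dot\gamma)$ and
$x(t)=\Phi_P\big(z,R_1(-\theta_1(t))\gamma(t)\big)$, with $z$ constant.
\end{enumerate}
Where both apply, each says that $z$ and $u-\theta_1$ are constant, so they agree. The motion is thus uniquely defined until $\gamma$ reaches the distance at which the current ray is blocked. If that happens, we say that the controller \emph{fails}.

Suppose that from a given initial configuration the controller does not fail on $\gamma$. Divide $[0,L]$ into finitely many closed intervals, on each of which one prescription applies to $\gamma$ and to all nearby paths. On each interval the motion remains defined under small changes of its initial value and of the path, and depends continuously on them. For (B) this uses the continuity of line integrals under uniform convergence of $1$-Lipschitz paths. Hence the paths on which the controller does not fail form an open set, and on this set the motion depends continuously on the path.

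\emph{Step 3: initial configurations.} Since $c$ is regular, it has a neighbourhood $V\times V'$ in which $G$ is the projection to $V'$, the set $V$ is a ball centred at $0$, and $c=(0,w_0)$. We choose a nonempty open subset $O$ of $V\times\{w_0\}$ as follows.

If $w_0$ is not a pole, then $V\times\{w_0\}$ is identified with an open set of regular points in a level of $h_N$. Let $O$ consist of the points that lie on complete rays. It is open and dense, because the exceptions have codimension at least $p\ge1$. The rays identify $O$ with open subsets of $Y_N$ and of $Y_S$.

If $w_0$ is a pole $P$, then $g$ is regular at the $X$-coordinates of the points of $V\times\{w_0\}$. These points therefore have the form $(\theta_1,\Phi_P(z,P))$. We take $O=V\times\{w_0\}$ and identify it with an open subset of $Y_P$, sending such a point to $\Phi_P(z,w)$ where $w$ has longitude $-\theta_1$.

The controller started at a point of $O$ yields a rule that starts at $c$. Indeed, there is a $t_0>0$ such that all its motions stay in $V\times V'$ up to time $t_0$. On $[0,t_0]$ we multiply their $V$-coordinate by $t/t_0$, which does not change the value of $G$. It remains to find $K$ points of $O$ such that on no path the controller fails from all of them.

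\emph{Step 4: dependence on the path.} An \emph{excursion} of $\gamma$ is a component of the set of times at which $\gamma$ is farther than $\delta$ from both poles. Failures occur only during excursions. We disregard an excursion that contains $t=0$, since its ray is complete. Every other excursion starts on the boundary of the $\delta$-cap of a pole $P$, and uses a single ray $\sigma_y$ with $y\in Y_P$. It is a \emph{crossing} if it ends at the opposite cap, and a \emph{return} if it ends at the same cap. At most one excursion, the one containing $t=L$, is of neither kind. There are finitely many crossings.

Under (B) the coordinate $z$ is constant, and the longitude $u-\theta_1$ of $g(x)$ changes by an amount that depends on $\gamma$ alone. A return leaves $y$ unchanged, and a crossing replaces $y$ by $\tau(y)$. Regard the initial configuration as a point $y_0\in Y_P$, where $P$ is the first pole whose closed $\delta$-cap is met by $\gamma$. As long as the controller has not failed, its ray during an excursion preceded by exactly $j$ crossings is given by
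\begin{equation}\label{eq: word}
y=\psi\cdot\tau\big(\psi_j\cdot\tau(\cdots\tau(\psi_1\cdot y_0)\cdots)\big).
\end{equation}
Here $\psi$ is an angle attached to the excursion, and $\psi_i$ is the angle attached in the same way to the $i$-th crossing. For $j=0$ the formula reads $y=\psi\cdot y_0$. The essential point is that \emph{these angles do not depend on $y_0$}. For fixed angles, \eqref{eq: word} is a local diffeomorphism in $y_0$ on the open set where it is defined.

\emph{Step 5: general position.} A \emph{pattern} consists of a first pole, a number $s$ of angle variables and, for each $i=1,\ldots,K$, an expression $H_i$ of the form \eqref{eq: word} in some of these variables together with a blocking submanifold $B_i$ in its target. Let $\kappa_i$ be the codimension of $B_i$. Since $H_i$ is a local diffeomorphism in the initial configuration, the set
$$\{(\Psi,c_1,\ldots,c_K)\in T^s\times O^K\mid H_i(\Psi,c_i)\text{ is defined and lies in }B_i\text{ for all }i\}$$
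is a submanifold of codimension $\sum\kappa_i$. If $\sum\kappa_i>s$, its projection to $O^K$ has measure zero. There are countably many patterns, so we can choose $(c_1,\ldots,c_K)$ outside all such projections.

Suppose that on some path $\gamma$ the controller fails from each of $c_1,\ldots,c_K$. Let $k$ be the number of crossings of $\gamma$. Among the returns that contain one of these $K$ failures, let $l$ be the number that reach distance $\rho_0$ from their pole, and let $l'$ be the number of the others. By Step 4, the failures realize a pattern with
$$s\le k+l+l'+1 .$$
A failure in one of the $l'$ returns takes place at distance less than $\rho_0$, so Step 1 gives $\sum\kappa_i\ge Kp+l'$. By the choice of the $c_i$ we have $\sum\kappa_i\le s$. Therefore
$$k+l\ge Kp-1,\qquad\text{while}\qquad l\le K .$$
The excursions are disjoint, so \eqref{eq: rho} yields
\begin{align*}
L&\ge k(\pi-2\delta)+l(2\rho_0-2\delta)=(k+l)(\pi-2\delta)-l(\pi-2\rho_0)\\
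&\ge(Kp-1)(\pi-2\delta)-K(\pi-2\rho_0)=K\lambda(\Lambda)-\pi-2\delta(Kp-1).
\end{align*}
This contradicts \eqref{eq: delta}.
\end{proof}

Taking $K=\lfloor(L+\pi)/\lambda(\Lambda)\rfloor+1$ completes the proof of Theorem \ref{thm: main}.

\section{Examples and computations}

In all the upper bounds below, the initial configuration is assumed to be regular.

\subsection{Triple-roll wrist}

For three joints with orthogonal consecutive axes we have $\Lambda=\Lambda'=\pi$. Since $\lambda(\pi)=0$, Theorem \ref{thm: lower} shows that $\trk(L)=\infty$ for $L>\pi$. For $0<\varepsilon\le\pi/2$ it gives
$$\trk_\varepsilon(L)\ge\frac{L-\pi}{2\varepsilon}.$$
As soon as $\Lambda>\pi$, Theorem \ref{thm: upper} bounds $\trk_\varepsilon(L)$ independently of $\varepsilon$. A fourth joint with nonzero twist therefore removes the divergence as $\varepsilon\to0$, but the growth in $L$ remains.

\subsection{Industrial arms}

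In most arms consecutive axes are parallel or orthogonal. If $m\ge3$ of the consecutive pairs are orthogonal, then $\Lambda=\Lambda'=m\pi/2$, and
$$\trk(L)=\frac{L}{\pi\lfloor(m-1)/2\rfloor}+O(1).$$
A four-gimbal platform has $m=3$, and a six-joint arm with one parallel and four orthogonal pairs has $m=4$. For both, Theorem \ref{thm: main} gives
$$\frac L\pi-1\le\trk(L)\le\frac L\pi+2 .$$
For a seven-joint arm with all consecutive axes orthogonal it gives
$$\frac L{2\pi}-\frac12\le\trk(L)\le\frac L{2\pi}+\frac32 .$$
Only every second additional orthogonal joint improves the rate.

\subsection{Optimal design}

\begin{corollary}\label{cor: design}
Let $n\ge4$. Every arm with $n$ revolute joints that reaches all orientations satisfies
$$\trk(L)\ge\frac{L-\pi}{\pi(\lfloor n/2\rfloor-1)}.$$
If all consecutive axes are orthogonal, then
$$\trk(L)\le\frac{L+\pi}{\pi(\lfloor n/2\rfloor-1)}+1 .$$
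\end{corollary}
\begin{proof}
We have $\Lambda\le\Lambda'\le(n-3)\alpha+\pi\le(n-1)\pi/2$, with equality throughout for orthogonal axes. The function $\lambda$ is nondecreasing, and $\lambda((n-1)\pi/2)=\pi(\lfloor n/2\rfloor-1)$. Apply Theorems \ref{thm: lower} and \ref{thm: upper}.
\end{proof}

\subsection{A single controller}

One may also use a single continuous controller for all tasks and accept some error near the singularities. The next result bounds the range of any such controller, however it is computed.

\begin{corollary}\label{cor: single}
If $L>\Lambda+2\pi$, then every continuous assignment of motions starting at $c$ to the tasks in $\ts_L$ errs by a full half-turn at some moment of some task. If $0<L<\Lambda-2\pi$, then one continuous rule tracks all tasks in $\ts_L$ exactly.
\end{corollary}
\begin{proof}
If the error is always less than $\pi$, then $\trk_\pi(L)=1$, and Theorem \ref{thm: lower} gives $L\le\pi+\mu(\Lambda+\pi)\le\Lambda+2\pi$. For the second statement, apply Theorem \ref{thm: upper} with $K=1$, using $\lambda(\Lambda)\ge\Lambda-\pi$.
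\end{proof}

Planning towards a final orientation behaves quite differently. The relative complexity $\cx(F|\{c\}\times SO(3))$ of \cite{Pav1} is the number of continuous rules needed to move from $c$ to any given orientation, along a path chosen by the planner.

\begin{proposition}
If $\Lambda>4\pi$, then $\cx(F|\{c\}\times SO(3))=4$.
\end{proposition}
\begin{proof}
The domain of each rule is contractible in $SO(3)=\RR P^3$, so at least four rules are needed. Conversely, $SO(3)$ is covered by the four open sets on which a given quaternion coordinate is nonzero. On each of them choose the unit quaternion for which this coordinate is positive. It differs from $-1$, so the shortest arc from $1$ to it varies continuously, and it projects to a path of length less than $2\pi$ in $SO(3)$. Translate these paths by $F(c)$ and track them with the single rule of Corollary \ref{cor: single}.
\end{proof}

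\section{Conclusion}

For large total twist $\Lambda$, a continuous rule accounts for about $\Lambda$ radians of arbitrary rotation of the tool, and $K$ rules account for about $K$ times as much. Redundant joints therefore postpone gimbal lock in proportion to the twist that they add. No finite number of joints and rules eliminates it, and for a given number of joints orthogonal axes give the best rate.

The lower bounds persist in the presence of joint limits, obstacles or a prescribed fixed position of the tool, since these only restrict the admissible rules. The upper bound concerns orientation alone, with freely rotating joints. One case is left open: when no two consecutive axes are orthogonal and $\cos\Lambda>0$, Theorem \ref{thm: main} determines the length gained per rule only up to an error of at most $\pi$.

\begin{thebibliography}{99}

\bibitem{BW} D. R. Baker, C. W. Wampler, On the inverse kinematics of redundant manipulators, \emph{Int. J. Robotics Research} 7(2) (1988), 3--21.

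\bibitem{BP} S. Bhattacharya, M. Pivtoraiko, A classification of configuration spaces of planar robot arms with application to a continuous inverse kinematics problem, arXiv:1309.7960.

\bibitem{Farber} M. Farber, Topological complexity of motion planning, \emph{Discrete Comput. Geom.} 29 (2003), 211--221.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.

\bibitem{Gottlieb1} D. H. Gottlieb, Robots and fibre bundles, \emph{Bull. Soc. Math. Belg.} 38 (1986), 219--223.

\bibitem{Gottlieb2} D. H. Gottlieb, Topology and the robot arm, \emph{Acta Appl. Math.} 11 (1988), 117--121.

\bibitem{Gromov} M. Gromov, Homotopical effects of dilatation, \emph{J. Differential Geom.} 13 (1978), 303--310.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hollerbach} J. M. Hollerbach, Optimum kinematic design for a seven degree of freedom manipulator, in \emph{Robotics Research: The Second International Symposium}, MIT Press, 1985.

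\bibitem{KM} M. Kapovich, J. J. Millson, On the moduli space of a spherical polygonal linkage, \emph{Canad. Math. Bull.} 42 (1999), 307--320.

\bibitem{Milnor} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{MW} A. Murillo, J. Wu, Topological complexity of the work map, \emph{J. Topol. Anal.} 13 (2021), 219--238.

\bibitem{Pav1} P. Pave\v si\'c, Complexity of the forward kinematic map, \emph{Mech. Mach. Theory} 117 (2017), 230--243; arXiv:1708.00698.

\bibitem{Pav2} P. Pave\v si\'c, A topologist's view of kinematic maps and manipulation complexity, \emph{Contemp. Math.} 702 (2018); arXiv:1707.03899.

\bibitem{Pav3} P. Pave\v si\'c, Topological complexity of a map, \emph{Homology Homotopy Appl.} 21 (2019); arXiv:1809.09021.

\bibitem{Schwarz} A. S. Schwarz, The genus of a fiber space, \emph{Amer. Math. Soc. Transl. (2)} 55 (1966), 49--140.

\bibitem{Spanier} E. H. Spanier, Tautness for Alexander--Spanier cohomology, \emph{Pacific J. Math.} 75 (1978), 561--563.

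\end{thebibliography}

\end{document}
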